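\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Intersection patterns via a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,B\subset\F_q^d$ have $N$ points each. Pham and Yoo showed that, for all $g\in O(d)$ outside a small exceptional set $E$, the intersection $A\cap(gB+z)$ has about $N^2/q^d$ points for a positive proportion of the translations $z$. Their planar bounds on $|E|$ rest on restriction theory and on a distance estimate derived from the point--plane incidence theorem. We give a short, self-contained proof of their whole theorem. In the plane, it consists of counting the roots of one explicit determinant, and it gives
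\[|E|\ll \frac{q^2}{N}\]
for every prime power $q\equiv 3\pmod 4$. This implies both planar bounds of Pham and Yoo, lowers their thresholds $q^{4/3}$ and $q^{5/4}$ to a constant multiple of $q$, and is sharp over prime fields. The same determinant shows that $|A-gB|\gg\min\{N^2,q^2\}$ for at least half of the rotations $g$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
Two subsets of $\mathbb{R}^d$ of dimensions $s$ and $t$, with $s+t>d$, are expected to meet in dimension $s+t-d$ once one of them is moved by a typical rigid motion. Mattila proved results of this kind under an extra assumption on the dimensions; see \cite[Chapter 7]{Mat}, and see \cite{PST} for recent work in the plane. Pham and Yoo \cite{PY} began the study of the same problem over finite fields, where cardinality takes the place of dimension.

\subsection{Finite field formulation and main question}
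Throughout, $q$ is an odd prime power and $d\ge2$. We write $O(d)$ for the group of linear maps of $\F_q^d$ that preserve $\|x\|=x_1^2+\dots+x_d^2$. For each $g\in O(d)$, the mean of $|A\cap(gB+z)|$ over $z\in\F_q^d$ is $|A||B|/q^d$.

\begin{question}
For how many $g\in O(d)$ can $|A\cap(gB+z)|$ be far from its mean for most $z$?
\end{question}

The main theorem of \cite{PY} gives the following answer.

\begin{theorem}[{Pham--Yoo \cite[Theorem 1.3]{PY}}]\label{thm:PY}
Suppose that $A,B\subset\F_q^d$ both have $N$ elements. After a set $E$ is removed from $O(d)$, every remaining $g$ satisfies $|A\cap(gB+z)|\sim N^2/q^d$ for $\gg q^d$ values of $z$. The set $E$ obeys the following bounds.
\begin{enumerate}
\item[\textup{(1)}] $|E|\ll |O(d)|q^{d+1}/N^2$ in every dimension.
\item[\textup{(2)}] $|E|\ll q^3/N^{3/2}$ when $d=2$ and $q\equiv3\pmod4$.
\item[\textup{(3)}] $|E|\ll q^{9/4}/N$ when $d=2$, $q\equiv3\pmod4$ is prime, and $q^{5/4}\le N\le q^{4/3}$.
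\end{enumerate}
\end{theorem}

\noindent\textbf{Notation.}
The constants implied by $\ll$ and $\gg$ are absolute, and $X\sim Y$ stands for $X\ll Y\ll X$. We put $x_+=\max\{x,0\}$ and $0^0=1$. The sets $A$, $B$, and $P$ are always nonempty.

\subsection{Main results}
We prove Theorem \ref{thm:PY} in a stronger form.

\begin{theorem}\label{thm:main}
Let $A,B\subset\F_q^d$, and let $E$ be the set of $g\in O(d)$ for which fewer than $q^d/2$ elements $z\in\F_q^d$ satisfy
\[\frac{|A||B|}{2q^d}\le|A\cap(gB+z)|\le\frac{3|A||B|}{2q^d}.\]
\begin{enumerate}
\item[\textup{(1)}] In every dimension, $|E|\ll \dfrac{|O(d)|q^{d+1}}{|A||B|}$.
\item[\textup{(2)}] If $d=2$ and $q\equiv3\pmod4$, then $|E|\ll \dfrac{q^2}{\min\{|A|,|B|\}}$.
\end{enumerate}
\end{theorem}

With $|A|=|B|=N$, part (1) is Theorem \ref{thm:PY}(1). In the plane $N\le q^2$, so
\[\frac{q^2}{N}\le\min\left\{\frac{q^3}{N^{3/2}},\ \frac{q^{9/4}}{N}\right\},\]
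and part (2) contains both Theorem \ref{thm:PY}(2) and Theorem \ref{thm:PY}(3). Part (2) is nontrivial as soon as $N$ exceeds a constant multiple of $q$. This threshold is optimal, because the intersection is nonempty for at most $N^2$ values of $z$. Over prime fields the bound $q^2/N$ is itself optimal (Proposition \ref{prop:sharp}).

The proof also yields an expansion law.

\begin{theorem}\label{thm:growth}
Let $q\equiv3\pmod4$, and let $A,B\subset\F_q^2$ have at least $N$ elements each. Then
\[|A-gB|\ge\tfrac12\min\{N,q/8\}^2\]
for at least half of the elements $g$ of $SO(2)$, and for at least half of those of $O(2)$.
\end{theorem}

The other three main results of \cite{PY} are recovered in Sections \ref{sec:patterns} and \ref{sec:growth}.

\subsection{Ideas of the proofs and connections to earlier work}
All three parts of Theorem \ref{thm:PY} are proved in \cite{PY} by bounding the second moment of $|A\cap(gB+z)|$. For part (1) we keep this approach, which goes back to Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR}, and only shorten it.

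The difficulty lies in the plane. For part (2), Pham and Yoo use the restriction estimate of Chapman, Erdo\u{g}an, Hart, Iosevich, and Koh \cite{CEHIK}. For part (3), they use the count of isosceles triangles by Murphy, Petridis, Pham, Rudnev, and Stevens \cite{MPPRS}, which depends on Rudnev's point--plane theorem \cite{Rud}. We use none of these results.

Instead, we identify the plane with $\F_{q^2}$ and write $\bar x=x^q$. When $t$ is a rotation, that is, when $t\bar t=1$, the two quantities
\[a-tb\qquad\text{and}\qquad \bar b-t\bar a\]
determine each other. When $t=0$, they are $a$ and $\bar b$, which vary independently over $A\times B$. We form a square matrix whose entries are monomials in these quantities and in $\bar a$ and $b$. At $t=0$ it is a Kronecker product of two Vandermonde matrices, so its determinant is a nonzero polynomial in $t$. Every exceptional rotation is a root of large multiplicity, and the degree limits the number of such roots.

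Several ingredients have earlier sources. The lines $t\mapsto(t,a-tb,\bar b-t\bar a)$ are, in other coordinates, those of Elekes and Sharir \cite{ES} and Guth and Katz \cite{GK}, brought to finite fields by Bennett, Iosevich, and Pakianathan \cite{BIP}. Forcing a determinant to be highly divisible by grouping its rows is the determinant method of Bombieri and Pila \cite{BP}, in the form given by Heath-Brown \cite{HB}. Koll\'ar's count of intersections of lines through the arithmetic genus \cite{Kol} is similar in spirit. Treating $x$ and $x^q$ as separate variables is familiar from Stepanov's method \cite{Bom}. Our monomials have separate degree bounds in the position and in the direction of a line. This was suggested by the proofs of the Szemer\'edi--Trotter theorem in positive characteristic due to Lewko \cite{Lew} and to Miao and Xie \cite{MX}.

The closest recent work that we know is by Pham, Shen, Tran, and Xue \cite{PSTX}. They show that $n<p^2/6$ lines in three-space over a field of odd characteristic $p$, with $\ll\sqrt n$ of them in any plane, have $\ll n^{3/2}/k^2+n/k$ points of multiplicity at least $k\ge3$. They apply this to the Elekes--Sharir lines to study distances. Over prime fields, their theorem together with random sampling offers another route to bounds like ours. Its proof uses Lewko's theorem, the joints theorem, ruled surfaces, and intersection theory. Our argument treats only the lines that come from a product $A\times B$, but it needs only linear algebra and puts no condition on the size of the characteristic.

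\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} contains three elementary lemmas. Section \ref{sec:inc} turns them into two incidence estimates. Theorem \ref{thm:main} and its sharpness are proved in Section \ref{sec:patterns}, and Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}.

\section{Preliminaries: key lemmas}\label{sec:prelim}
\subsection{Results in all dimensions}
Fix a nontrivial additive character $\chi$ of $\F_q$. For $f\colon\F_q^n\to\mathbb{C}$, put $\widehat f(m)=\sum_xf(x)\chi(-m\cdot x)$. Plancherel's identity then reads $\sum_m|\widehat f(m)|^2=q^n\sum_x|f(x)|^2$. Sets are identified with their indicator functions.

\begin{lemma}\label{lem:orbit}
If $m,m'\in\F_q^d$ and $m\ne0$, then at most $3q^{1-d}|O(d)|$ elements $g\in O(d)$ satisfy $gm=m'$.
\end{lemma}
\begin{proof}
By the orbit--stabilizer theorem, it suffices to find $q^{d-1}/3$ points in the orbit of $m$. The affine hyperplane $H=\{u\colon u\cdot m=1\}$ contains a nonzero multiple of a coordinate vector, so $\|u\|$ restricts to a nonzero polynomial of degree at most $2$ on $H$. By the Schwartz--Zippel lemma, such a polynomial in $d-1$ variables has at most $2q^{d-2}$ zeros. As $q\ge3$, at least $q^{d-1}/3$ points $u\in H$ have $\|u\|\ne0$. For each of them, the reflection $x\mapsto x-2(x\cdot u)u/\|u\|$ sends $m$ to $m-2u/\|u\|$. These images are distinct, since no two points of $H$ are proportional.
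\end{proof}

\subsection{Results in the plane}
Let $q\equiv3\pmod4$. Then $-1$ is not a square in $\F_q$, and we identify $(x_1,x_2)\in\F_q^2$ with $x=x_1+x_2\sqrt{-1}\in\F_{q^2}$. We have $\bar x:=x^q=x_1-x_2\sqrt{-1}$ and $\|x\|=x\bar x$. An orthogonal map sends $1$ to some $g$ with $g\bar g=1$, and must then send $\sqrt{-1}$ to $\pm g\sqrt{-1}$. Hence $SO(2)$ consists of the maps $x\mapsto gx$, and $O(2)\setminus SO(2)$ consists of the maps $x\mapsto g\bar x$, where $g$ runs over the $q+1$ solutions of $g\bar g=1$. We identify a rotation with its multiplier $g$.

Given $A,B\subset\F_{q^2}$, we define a square matrix $M(t)$ over $\F_{q^2}[t]$. Its rows are indexed by the pairs $(a,b)\in A\times B$, and its columns by the pairs of integers $(i,j)$ with $0\le i<|A|$ and $0\le j<|B|$. Write $i=i_0+qi_1$ and $j=j_0+qj_1$ with $0\le i_0,j_0<q$, and set
\begin{equation}\label{eq:M}
M(t)_{(a,b),(i,j)}=(a-tb)^{i_0}\,\bar a^{\,i_1}\,(\bar b-t\bar a)^{j_0}\,b^{\,j_1}.
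\end{equation}

\begin{lemma}\label{lem:det}
The polynomial $\det M(t)$ is nonzero, and its degree is at most $D|A||B|$, where
\[D=\min\{|A|,q\}+\min\{|B|,q\}-2.\]
\end{lemma}
\begin{proof}
Every entry has degree at most $i_0+j_0\le D$, which gives the degree bound. Since $\bar a=a^q$ and $b=\bar b^{\,q}$, the entry \eqref{eq:M} equals $a^i\,\bar b^{\,j}$ at $t=0$. So $M(0)$ is the Kronecker product of the invertible Vandermonde matrices $(a^i)_{a,i}$ and $(\bar b^{\,j})_{b,j}$, and is therefore invertible.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $g\in\F_{q^2}$ and let $h\ge1$ be an integer. Suppose that $k$ linearly independent row vectors $w\in\F_{q^2}^{A\times B}$ satisfy $wM(t)\equiv0\pmod{(t-g)^h}$. Then $(t-g)^{hk}$ divides $\det M(t)$.
\end{lemma}
\begin{proof}
Take these vectors as the first $k$ rows of an invertible matrix $U$ over $\F_{q^2}$. Each of the first $k$ rows of $UM(t)$ is divisible by $(t-g)^h$, and $\det U$ is a nonzero constant.
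\end{proof}

\section{Incidences between points and rigid motions}\label{sec:inc}
For $P\subset\F_q^d\times\F_q^d$, let
\[r_g(z)=\#\{(x,y)\in P\colon x=gy+z\}\]
be the number of points of $P$ incident to the rigid motion $(g,z)$. Its mean over $z$ is $\mu=|P|/q^d$. If $P=A\times B$, then $r_g(z)=|A\cap(gB+z)|$.

The first estimate holds in every dimension.

\begin{theorem}\label{thm:var}
For every $P\subset\F_q^d\times\F_q^d$,
\[\sum_{g\in O(d)}\sum_{z\in\F_q^d}(r_g(z)-\mu)^2\le3q|O(d)||P|.\]
\end{theorem}

The second is the heart of the paper. It bounds the total excess of $r_g(z)$ over a level $T$, which can be taken close to $\mu$ when $|A|$ and $|B|$ are much larger than $q$.

\begin{theorem}\label{thm:excess}
Let $q\equiv3\pmod4$ and $P=A\times B$ with $A,B\subset\F_q^2$. Let $D$ be as in Lemma \ref{lem:det}. For an integer $h\ge1$, put
\[T=\big(\lceil|A|/q\rceil+h-1\big)\big(\lceil|B|/q\rceil+h-1\big).\]
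Then
\[\sum_{g\in SO(2)}\sum_{z\in\F_q^2}(r_g(z)-T)_+\le\frac{D|P|}{h}.\]
The same bound holds with $O(2)\setminus SO(2)$ in place of $SO(2)$.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:var} and \ref{thm:excess}}
\begin{proof}[Proof of Theorem \ref{thm:var}]
Since $m\cdot gy=(g^{-1}m)\cdot y$, we have $\widehat{r_g}(m)=\widehat P(m,-g^{-1}m)$. Subtracting $\mu$ from $r_g$ removes the frequency $m=0$. Plancherel's identity and Lemma \ref{lem:orbit} now give
\begin{align*}
\sum_{g}\sum_z(r_g(z)-\mu)^2&=q^{-d}\sum_{m\ne0}\sum_g|\widehat P(m,-g^{-1}m)|^2\\
&\le3q^{1-2d}|O(d)|\sum_{m,m'}|\widehat P(m,m')|^2=3q|O(d)||P|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Fix $g$ with $g\bar g=1$, and put $\tau=t-g$. The sets
\[X_z=\{(a,b)\in A\times B\colon a-gb=z\},\qquad z\in\F_{q^2},\]
partition the rows of $M(t)$, and $|X_z|=r_g(z)$. Conjugating the equation $a-gb=z$ and multiplying by $-g$ gives $\bar b-g\bar a=-g\bar z$. So for $(a,b)\in X_z$, the entry \eqref{eq:M} is
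\[(z-\tau b)^{i_0}\,(-g\bar z-\tau\bar a)^{j_0}\,\bar a^{\,i_1}\,b^{\,j_1}.\]
Expand this in powers of $\tau$. Each additional factor $\bar a$ or $b$ comes with a factor $\tau$, and we have $i_1<\lceil|A|/q\rceil$ and $j_1<\lceil|B|/q\rceil$. Hence, as functions of $(a,b)\in X_z$, the coefficients of $1,\tau,\dots,\tau^{h-1}$ are linear combinations of the monomials
\begin{equation}\label{eq:mon}
\bar a^{\,u}\,b^{\,v},\qquad 0\le u<\lceil|A|/q\rceil+h-1,\quad 0\le v<\lceil|B|/q\rceil+h-1.
\end{equation}
There are $T$ such monomials, and the list is the same for every column.

It follows that $wM(t)\equiv0\pmod{\tau^h}$ whenever $w$ is supported on $X_z$ and satisfies the $T$ linear equations
\[\sum_{(a,b)\in X_z}w(a,b)\,\bar a^{\,u}\,b^{\,v}=0,\qquad\text{with $u,v$ as in \eqref{eq:mon}}.\]
These equations have at least $(r_g(z)-T)_+$ independent solutions, and solutions for different $z$ have disjoint supports. By Lemma \ref{lem:rows}, the polynomial $\det M(t)$ vanishes at $t=g$ to order at least
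\[h\sum_z(r_g(z)-T)_+.\]
By Lemma \ref{lem:det}, the sum of these orders over $g\in SO(2)$ is at most $D|P|$. This proves the first claim. The second follows on replacing $B$ with $\{\bar b\colon b\in B\}$.
\end{proof}

\section{Intersection patterns}\label{sec:patterns}
We measure the distance from $r_g$ to its mean by
\[\delta(g)=\frac1{|P|}\sum_{z\in\F_q^d}|r_g(z)-\mu|.\]
Theorem \ref{thm:main} will follow from the case $\epsilon=1/4$ of the next result.

\begin{theorem}\label{thm:eps}
Let $P\subset\F_q^d\times\F_q^d$, let $0<\epsilon\le1$, and put $E_\epsilon=\{g\in O(d)\colon\delta(g)>\epsilon\}$.
\begin{enumerate}
\item[\textup{(1)}] In every dimension, $|E_\epsilon|\le\dfrac{3|O(d)|q^{d+1}}{\epsilon^2|P|}$.
\item[\textup{(2)}] If $d=2$, $q\equiv3\pmod4$, $P=A\times B$, and $N=\min\{|A|,|B|\}$, then $|E_\epsilon|\le\dfrac{384q^2}{\epsilon^2N}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorems \ref{thm:eps} and \ref{thm:main}}
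\begin{proof}[Proof of Theorem \ref{thm:eps}]
(1) If $g\in E_\epsilon$, then $\sum_z(r_g(z)-\mu)^2>\epsilon^2|P|^2/q^d$ by the Cauchy--Schwarz inequality. Now apply Theorem \ref{thm:var}.

(2) Put $h=\lfloor\epsilon N/(12q)\rfloor$. If $h=0$, the asserted bound exceeds $32q>|O(2)|$, and there is nothing to prove. Otherwise $h\ge\epsilon N/(24q)$, and the level in Theorem \ref{thm:excess} satisfies
\[T\le\Big(\frac{|A|}q+h\Big)\Big(\frac{|B|}q+h\Big)\le\Big(1+\frac\epsilon{12}\Big)^2\mu\le\mu+\frac{\epsilon\mu}4.\]
Since $\sum_z(r_g(z)-\mu)=0$, we have
\[|P|\,\delta(g)=2\sum_z(r_g(z)-\mu)_+\le2\sum_z(r_g(z)-T)_++\frac{\epsilon|P|}2.\]
Thus every $g\in E_\epsilon$ has $\sum_z(r_g(z)-T)_+>\epsilon|P|/4$. By Theorem \ref{thm:excess} and $D\le2q$, the total of these sums over $O(2)$ is at most $4q|P|/h$. Therefore
\[|E_\epsilon|\le\frac{16q}{\epsilon h}\le\frac{384q^2}{\epsilon^2N}.\qedhere\]
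\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $P=A\times B$. If $\delta(g)\le1/4$, then the number of $z$ with $|r_g(z)-\mu|>\mu/2$ is at most $(|P|/4)/(\mu/2)=q^d/2$. Hence $E\subset E_{1/4}$, and Theorem \ref{thm:eps} gives both bounds.
\end{proof}

The proof of Theorem \ref{thm:PY} is now complete. For a general set $P$, the last argument shows that $\{x-gy\colon(x,y)\in P\}$ has at least $q^d/2$ elements whenever $g\notin E_{1/4}$. Together with Theorem \ref{thm:eps}(1), this gives the first assertion of \cite[Theorem 1.5]{PY}.

\subsection{Sharpness of Theorem \ref{thm:main}(2)}
The integer grid with its rational rotations is the standard example for the real problem (compare the appendix of \cite{GK}). It also works modulo $p$.

\begin{proposition}\label{prop:sharp}
Let $p\equiv3\pmod4$ be prime, let $0<\kappa\le1$, and let $N$ be an integer with $p\le N\le(\kappa p/16)^2$. There is a set $A\subset\F_p^2$ of size $N$ such that $|A-gA|\le\kappa^2p^2$ for $\gg\kappa^2p^2/N$ rotations $g$.
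\end{proposition}
\begin{proof}
Put $L=\lceil\sqrt N\rceil$ and $K=\lfloor\kappa p/(8L)\rfloor$. The hypotheses give $K\ge\kappa p/(32\sqrt N)$ and $K^2<p$. Let $A$ consist of any $N$ points of $\{0,\dots,L-1\}^2$.

There are $\gg K^2$ coprime pairs of integers $1\le u,v\le K$. To each we attach $w=u+v\sqrt{-1}$ and the rotation $g=w/\bar w$. If $(u,v)$ and $(u',v')$ give the same rotation, then $uv'\equiv u'v\pmod p$. As $K^2<p$, this forces $uv'=u'v$, so the pairs are equal.

Finally, $|A-gA|=|\bar wA-wA|$. Both coordinates of a point of $\bar wA-wA$ are residues of integers of absolute value at most $4K(L-1)$. So $|A-gA|\le(8KL)^2\le\kappa^2p^2$.
\end{proof}

For $\kappa=1/2$ and $B=A$, all these rotations lie in $E$. Hence the bound $p^2/N$ is attained, up to a constant factor, throughout the range $p\le N\le p^2/1024$.

\section{Growth estimates}\label{sec:growth}
Theorem \ref{thm:growth} gives $|A-gB|\gg N^2$ for $N\ll q$, and $|A-gB|\gg N^{3/2}$ for $N\ll q^{4/3}$, for at least half of all $g$. In \cite{PY}, ``almost every'' means a positive proportion, so this contains \cite[Corollary 1.4]{PY}.

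For $N\ge q$, it gives $|A-gB|\gg q^2$, which is the second assertion of \cite[Theorem 1.5]{PY}. The form $\|z\|$ takes each value at most $q+1$ times, so the sets $A$ and $gB$ then determine $\gg q$ distances $\|a-gb\|$. This is \cite[Corollary 1.6]{PY}. These last two results were obtained in \cite{PY} for prime $q$ from a theorem of Ellenberg and Hablicsek \cite{EH}. Here they hold for all prime powers $q\equiv3\pmod4$.

\subsection{Proof of Theorem \ref{thm:growth}}
Passing to subsets, we may assume that $|A|=|B|=n$, where $n=\min\{N,\lceil q/8\rceil\}$. Apply Theorem \ref{thm:excess} with $h=1$, so that $T=1$ and $D=2(n-1)$. Since $\sum_z(r_g(z)-1)_+=n^2-|A-gB|$, we obtain
\[\sum_{g\in SO(2)}\big(n^2-|A-gB|\big)\le2(n-1)n^2.\]
The summands are nonnegative, so at most $4(n-1)<q/2$ of the $q+1$ rotations have $|A-gB|<n^2/2$. The same count applies to $O(2)\setminus SO(2)$, and the theorem follows. \qed

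\end{document}
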